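# Sharp a priori estimates and non-explosion for rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agabiti, Bonicelli and Zambotti proved global a priori bounds for branched rough differential equations with Lipschitz elementary differentials. We give a condition on the coefficients that is necessary and sufficient for the underlying remainder estimate, for arbitrary roughness and in the presence of a drift. It shows that Lipschitz continuity can be replaced at every order by Hölder continuity, down to explicit critical exponents with a Dini correction. At the first and last orders these moduli are optimal. We also prove a sharp series test for non-explosion when the constants grow at infinity.

## 1. Introduction

Consider $dZ=\sigma(Z)\,d\mathbb X$ in $\mathbb R^n$, where $\mathbb X$ is a rough path of finite $p$-variation. Put $\alpha=1/p$ and $N=\lfloor p\rfloor$. Davie's notion of solution involves $\sigma$ only through its elementary differentials $\sigma,\ \nabla\sigma\,\sigma,\dots$ of orders $1,\dots,N$.

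### Known results

The strongest result stated in these terms for arbitrary $p$ is due to Agabiti, Bonicelli and Zambotti [ABZ]. Let $\mathbb X$ be a branched $\alpha$-Hölder rough path. Suppose the elementary differentials of order less than $N$ are globally Lipschitz, and those of order $N$ are globally $\beta$-Hölder with $\beta>p-N$. Then every solution satisfies a global a priori bound, with a remainder of order $(t-s)^{(N+\beta)\alpha}$. This extends Lejay's theorem for $p<3$ [Le].

For weakly geometric rough paths, a criterion of this kind is stated in [FV, Exercise 10.56]. Bailleul and Catellier [BC] report an error in its proof, and prove non-explosion when the elementary differentials are $C^2$ with bounded derivatives. For $N\ge2$, all these results require $\sigma$ to be Lipschitz.

A second line of work bounds the growth of $\sigma$ and its derivatives.

- For $p<3$, Davie [Da] proved a sharp integral test for non-explosion. He also proved local existence for $\sigma\in C^{\gamma-1}$ with $\gamma>p$, and showed that it can fail for $\gamma=p$.
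- Li and Ying [LY] allow a superlinear drift, for $p<3$.
- Ying [Yi] extends this to branched rough paths. He adds a criterion trading growth of $\sigma$ against decay of its derivatives, and gives explosive examples.

Coefficients with a power singularity at one point are treated in [CT], and coercive drifts in [BCMW].

### What is new

**A characterisation (Theorem 1).** We find necessary and sufficient conditions for the remainder estimate to hold for all drivers and all bounded drifts. These conditions also give existence of solutions.

**Lipschitz continuity is not needed (Theorem 2).** For $N\ge2$, global bounds hold with the following Hölder exponents.

| | order $1$ | order $1<j<N$ | order $N$ |
|---|---|---|---|
| [ABZ], branched | $1$ | $1$ | $>p-N$ |
| here, branched | $>\frac{p-1}{N}$ | $>\frac{p-j}{N+1-j}$ | $>p-N$ |
| here, geometric | $>1-\frac1p$ | no condition | $>p-N$ |

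The critical exponents themselves are allowed, with a Dini factor.

**Optimality (Theorem 4).** For non-integer $p$, the Dini condition cannot be weakened at order $1$ or at order $N$, even if all other orders are Lipschitz. This covers every threshold in the geometric setting with drift, and every threshold in the branched setting for $p<3$.

**A sharp growth test (Theorems 3 and 5).** For every $p$, one series governs explosion when the constants and the drift grow at infinity.

We do not claim that the intermediate branched exponents in the table are optimal; the exact condition is that of Theorem 1. Uniqueness can fail at this regularity [Da] and is not discussed.

The proofs use the comparison with ordinary differential equations of Friz and Victoir [FV, Ch. 10], the sewing argument [Gu1, FP], and Davie's discrete induction and shell-crossing argument [Da]. The new ingredient is Lemma 6, which replaces the remainder formula of [ABZ].

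## 2. Setting and results

### 2.1 Algebra

Fix $p\ge1$ and $\sigma_1,\dots,\sigma_d\in C^{N-1}(\mathbb R^n,\mathbb R^n)$. We treat two settings together. Each has a finite set $\mathcal E$, graded by an order $|e|\in\{1,\dots,N\}$, and a subset $\mathcal A$.

- **Branched.** $\mathcal E=\mathcal A$ is the set of rooted trees with at most $N$ vertices, labelled by $1,\dots,d$. We set $\Upsilon_{[\tau_1\cdots\tau_k]_i}=\nabla^k\sigma_i[\Upsilon_{\tau_1},\dots,\Upsilon_{\tau_k}]$. The product $a\triangleright e$ is the sum of the graftings of $a$ onto the vertices of $e$. The group $G$ is the step-$N$ Butcher group.
- **Geometric.** $\mathcal E$ is the set of nonempty words of length at most $N$, and $\mathcal A$ is the set of letters. We set $\Upsilon_i=\sigma_i$, $\Upsilon_{ie}=\nabla\Upsilon_e\,\sigma_i$ and $i\triangleright e=ie$. The group $G$ is the free step-$N$ nilpotent group.

Let $E$ be the vector space with basis $\mathcal E\cup\{\varnothing\}$. Put $|\varnothing|=0$ and $\Upsilon_\varnothing=\mathrm{id}$, and extend $\Upsilon$ linearly. For $a\in\mathcal A$, define $L_a:E\to E$ by $L_a\varnothing=a$, by $L_ae=a\triangleright e$ if $|a|+|e|\le N$, and by $L_ae=0$ otherwise. The standard morphism property (see [ABZ] for trees) is
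$$\nabla\Upsilon_e\,\Upsilon_a=\Upsilon_{L_ae}\qquad\text{if }|a|+|e|\le N. \tag{1}$$

The set $\mathcal A$ generates the Lie algebra of $G$, and $a\mapsto L_a$ defines a representation of it. For trees, the bracket is $a\triangleright a'-a'\triangleright a$ and this is the pre-Lie identity [OG]. So $G$ acts on $E$. Write
$$g\varnothing=\varnothing+\sum_{e\in\mathcal E}g(e)\,e,\qquad \|g\|=\max_e|g(e)|^{1/|e|},$$
$$\Phi_g(x)=\Upsilon_{g\varnothing}(x)=x+\sum_{e\in\mathcal E}g(e)\Upsilon_e(x).$$
The numbers $g(e)$ are the usual coordinates of $g$, normalised for trees as in [ABZ]. They determine $g$, and $\|gg'\|\le C(\|g\|+\|g'\|)$. We need two further facts, with constants depending only on $p,d$.

**(G1)** *If $\|g\|\le h$, then $g=\exp(t_1a_1)\cdots\exp(t_Qa_Q)$ with $a_i\in\mathcal A$ and $|t_i|\le(C_0h)^{|a_i|}$.*

For words this is the ball–box theorem [Mo, Ch. 2]. For trees, take one factor for each tree. The $\tau$-coordinate of the product is $t_\tau$ plus a polynomial of weight $|\tau|$ in the $t_\rho$ with $|\rho|<|\tau|$. Solving this triangular system gives the claim.

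**(G2)** *For any vectors $v_e\in\mathbb R^n$, we have $h^{|e|}|v_e|\le C\sup_{\|g\|\le h}\big|\sum_{e'\in\mathcal E}g(e')v_{e'}\big|$.*

By dilation we may take $h=1$. The claim then says that the functions $g\mapsto g(e)$ are linearly independent near the identity. For trees they are free coordinates. For words, the mixed derivative of $\exp(t_1i_1)\cdots\exp(t_ki_k)\varnothing$ at $t=0$ is the word $i_1\cdots i_k$.

### 2.2 Solutions

A *control* is a continuous superadditive function $\omega(s,t)\ge0$ that vanishes on the diagonal. A *rough path* is a family $\mathbb X_{st}\in G$ with $\mathbb X_{su}\mathbb X_{ut}=\mathbb X_{st}$ and with $\|\mathbb X_{st}\|^p$ bounded by a control.

Let $K$ be continuous and of bounded variation. A *solution* of
$$dZ=\sigma(Z)\,d\mathbb X+dK \tag{2}$$
on $[0,T]$ is a continuous path $Z$ such that, for some control $\varpi$,
$$R_{st}:=Z_t-\Phi_{\mathbb X_{st}}(Z_s)-(K_t-K_s)=o(\varpi(s,t))$$
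uniformly as $t-s\to0$. The setting of [ABZ] is $K=0$ and $\varpi=t-s$. A drift corresponds to $K_t=\int_0^tb(r,Z_r)\,dr$.

### 2.3 The characterisation

A *modulus* is a nondecreasing function $\eta:(0,\infty)\to(0,\infty)$ such that $\eta(h)/h^{N+1-p}$ is nonincreasing. In particular $\eta(kh)\le k\eta(h)$ for $k\ge1$. It is *Dini* if
$$\bar\eta(h):=\int_0^h\eta(r)\,\frac{dr}r<\infty .$$
The main example is $\eta(h)=h^{\gamma-p}$ with $p<\gamma\le N+1$, for which $\bar\eta=\eta/(\gamma-p)$.

**Definition.** Condition $\mathsf H(U,\ell,\lambda)$ holds if, for all $x,y\in U$, $h\in(0,1]$ and $a\in\mathcal A$:

- **(H0)** $|\Upsilon_a(x)|\le\ell\lambda^{|a|}$.
- **(H1)** If $|x-y|\le\ell h^p$, then $|\Upsilon_a(x)-\Upsilon_a(y)|\le\ell\lambda^{|a|}h^{p-|a|}\eta(h)$.
- **(H2)** If $x$ and $y$ are joined in $U$ by an integral curve of $\Upsilon_a$ of duration at most $(h/\lambda)^{|a|}$, then $|\Upsilon_e(x)-\Upsilon_e(y)|\le\ell\lambda^{|e|}h^{p-|e|}\eta(h)$ for all $e\in\mathcal E$ with $|e|+|a|>N$.

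Here $\ell$ is a length in state space, and $1/\lambda$ is the corresponding size of a driver increment. Balls $B(z,r)$ are closed. Unless stated otherwise, $c\le1$ and $C$ depend only on $p,d,\eta$.

**Theorem 1.**

**(a)** *Let $\eta$ be Dini and assume $\mathsf H(B(z,\ell),\ell,\lambda)$. Let $\varepsilon\in(0,1]$, and let $\omega$ be a control with $\omega(0,T)\le c$ and*
$$\lambda\|\mathbb X_{st}\|\le\varepsilon\,\omega(s,t)^\alpha,\qquad |K_t-K_s|\le\ell\,\omega(s,t).$$
*Then (2) has a solution with $Z_0=z$. Every such solution stays in $B(z,\ell/2)$ and satisfies, with $\omega=\omega(s,t)$,*
$$|R_{st}|\le C\varepsilon\ell\,\omega\,\bar\eta(\omega^\alpha),\qquad |Z_t-Z_s-(K_t-K_s)|\le C\varepsilon\ell\,\omega^\alpha. \tag{3}$$

**(b)** *Conversely, let $\eta$ be any modulus, let $T_0>0$, and let $|\Upsilon_a|\le1$ on $B(z,2)$ for $a\in\mathcal A$. Suppose that*
$$|R_{st}|\le(t-s)\,\eta((t-s)^\alpha)$$
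*for every solution in $B(z,2)$ with $T\le T_0$, $\|\mathbb X_{st}\|\le(t-s)^\alpha$ and $K$ 1-Lipschitz. Then $\mathsf H(B(z,1),\ell,\lambda)$ holds, with $\ell,\lambda$ depending only on $p,d,\eta,T_0$.*

So, up to constants, the estimate $|R_{st}|\lesssim(t-s)^{\gamma\alpha}$ is equivalent to $\mathsf H$ with $\eta(h)=h^{\gamma-p}$.

### 2.4 Global bounds

In the branched setting, put $J=\{1,\dots,N\}$ and $\kappa_j=N+1-j$. In the geometric setting, put $J=\{1,N\}$ and $\kappa_N=1$, with $\kappa_1=p$ if $N\ge2$. For a modulus with $\eta(1)=1$ and $j\in J$, define
$$\Omega_j(r)=r^{(p-j)/\kappa_j}\,\eta(r^{1/\kappa_j})\quad(r\le1),\qquad \Omega_j(r)=r\quad(r\ge1).$$
The function $\Omega_j$ is nondecreasing. Since $\kappa_j\ge N+1-j$, the ratio $\Omega_j(r)/r$ is nonincreasing, and so $\Omega_j(r)\ge r$.

Condition $\mathsf H(U,\ell,\lambda)$ follows from (H0) together with
$$|\Upsilon_e(x)-\Upsilon_e(y)|\le\ell\lambda^j\,\Omega_j(|x-y|/\ell)\qquad(|e|=j\in J,\ \ x,y\in U,\ \ |x-y|\le\ell). \tag{4}$$
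Indeed, in (H1) we have $h^p\le h^{\kappa_{|a|}}$. In (H2), (H0) gives $|x-y|\le\ell h^{|a|}\le\ell h^{\kappa_{|e|}}$.

**Theorem 2.** *Let $\eta$ be Dini with $\eta(1)=1$, and let $L,\delta>0$. Suppose that*
$$|\Upsilon_e(x)-\Upsilon_e(y)|\le\delta L^j\,\Omega_j(|x-y|/\delta)\qquad(|e|=j\in J,\ \ x,y\in\mathbb R^n).$$
*Let $\omega$ be a control with $2L\|\mathbb X_{st}\|\le\omega(s,t)^\alpha$ and $|K_t-K_s|\le\delta\,\omega(s,t)$. Put*
$$M(z)=\delta+\max_{a\in\mathcal A}L^{-|a|}|\Upsilon_a(z)|.$$
*Then (2) has a solution on $[0,T]$ from every initial point. Every solution satisfies*
$$M(Z_t)+|Z_t-Z_0|\le CM(Z_0)\,e^{C\omega(0,t)}$$
*and, whenever $\omega=\omega(s,t)\le c$,*
$$|Z_t-Z_s|\le CM(Z_s)\,\omega^\alpha,\qquad |R_{st}|\le CM(Z_s)\,\omega\,\bar\eta(\omega^\alpha).$$

**Comparison with [ABZ].** For $\eta(h)=h^{\gamma-p}$ we get $\Omega_j(r)=\max(r,r^{(\gamma-j)/\kappa_j})$, which gives the table. The hypothesis of [ABZ] implies ours with $\gamma=N+\beta$.

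Their estimates concern $R$ and $Z^{[i]}_{st}=R_{st}+\sum_{|\tau|\ge i}\Upsilon_\tau(Z_s)\mathbb X_{st}(\tau)$, in the norms
$$\|F\|_{\theta,\mu}=\sup_{0<t-s\le\mu}e^{-t/\mu}\frac{|F_{st}|}{(t-s)^\theta}.$$
Suppose $K=0$, $2L\|\mathbb X_{st}\|\le\Lambda(t-s)^\alpha$, and $\mu\Lambda^p$ is small. Then Theorem 2 gives
$$\|Z^{[i]}\|_{i\alpha,\mu}\le CM(Z_0)\Lambda^i\quad(i\le N),\qquad \|R\|_{\gamma\alpha,\mu}\le CM(Z_0)\Lambda^\gamma .$$
These are their a priori bounds, up to the form of the constants. If all the $\Upsilon_\tau$ are Lipschitz, we may take $\gamma=N+1$ and let $\delta\to0$, which gives their homogeneous bound.

**Example.** Let $\rho(z)=(\sin^2z_1+e^{-z_1^2})^{1/2}$ and $\sigma_i=\rho^{1-\theta}U_i$, with $U_i\in C_b^\infty$ and $\theta>0$ small. At order $j$ we have $|\Upsilon_e|\lesssim\rho^{1-j\theta}$ and $|\nabla\Upsilon_e|\lesssim\rho^{-j\theta}$. Since $\rho$ is Lipschitz, $\Upsilon_e$ is $(1-j\theta)$-Hölder, and Theorem 2 applies. Yet $\nabla\sigma$ can grow like $e^{\theta z_1^2/2}$.

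### 2.5 Growth at infinity

Let $S_m=\{2^m\le|z|\le2^{m+1}\}$. Let $b(t,z)$ be a locally bounded Borel drift, and let $w$ be a control dominating both $\|\mathbb X_{st}\|^p$ and $t-s$.

**Theorem 3.** *Let $\eta$ be Dini and $\mathcal M\subset\mathbb N$. For $m\in\mathcal M$, assume $\mathsf H(S_m,\ell_m,\lambda_m)$ with $\ell_m\le2^m$. Assume also that $|b|\le B_m$ and $\langle b,z\rangle\le F_m|z|$ on $S_m$, where $F_m\ge0$. Put*
$$v_m=\ell_m\lambda_m^p,\qquad V_m=F_m+v_m+v_m^\alpha B_m^{1-\alpha}.$$
*If a solution has $|Z_0|\le2^{m_0}$ and $|Z_t|\ge2^{m_1}$, then*
$$\sum_{m\in\mathcal M,\ m_0\le m<m_1}\frac{2^m}{V_m}\le C\,w(0,t).$$
*In particular, no solution explodes if $\sum_{m\in\mathcal M}2^m/V_m=\infty$.*

For example, take $\ell_m=2^m$ and $\lambda_m\asymp m^\alpha$. Then the Lipschitz constant of $\Upsilon_e$ on $B(0,r)$ may grow like $(\log r)^{\alpha|e|}$.

The classical bounds
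$$|\nabla^k\sigma|\le\ell_m^{1-k}\lambda_m\quad\text{on }S_m,\qquad 0\le k\le N, \tag{5}$$
give $|\Upsilon_e|\le C\ell_m\lambda_m^{|e|}$ and $|\nabla\Upsilon_e|\le C\lambda_m^{|e|}$. By (4), they imply $\mathsf H(S_m,\ell_m,C\lambda_m)$ with $\eta(h)=h^{N+1-p}$.

Li and Ying [LY] take $N\le2$, $0\le\kappa<1/N$ and a nondecreasing $f$ with $\int^\infty dr/f(r)=\infty$. Writing $f=f(|z|)$, they assume
$$\langle b,z\rangle\le f|z|,\qquad |b|\le f^{1+\kappa\alpha},\qquad |\nabla^k\sigma|\le f^{(1-k\kappa)\alpha-}\quad(k\le N),$$
where the final minus sign denotes a small loss in the exponent.

Put $f_m=1\vee f(2^{m+1})$, $\ell_m=f_m^{\kappa\alpha}$ and $\lambda_m=f_m^{(1-\kappa)\alpha}$. Then (5) holds and $V_m\le Cf_m$. Shells with $\ell_m>2^m$ have $2^m/f_m\le2^{m(1-p)}$ and can be discarded. So Theorem 3 gives their non-explosion criterion in $\mathbb R^n$, for every $p>1$ and without the loss.

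### 2.6 Optimality

**Theorem 4.** *Let $p\notin\mathbb N$ and $j\in\{1,N\}$. Let $\eta$ be a modulus with $\eta(1)=1$ that is not Dini. In either setting there are $n,d,C$ and a sequence of equations (2) on $[0,1]$ such that:*

- *$\|\mathbb X_{st}\|\le C(t-s)^\alpha$, $K$ is 1-Lipschitz, and $|\Upsilon_e(0)|\le C$;*
- *$\Upsilon_e$ has modulus of continuity $C\Omega_j$ if $|e|=j$, and is $C$-Lipschitz otherwise;*
- *there are solutions with $Z_0=0$ and $|Z_1|\to\infty$ along the sequence.*

*One can take $K=0$, except in the geometric case $j=1<N$, where the example uses a constant drift.*

**Theorem 5.** *Let $\ell_m\le2^m$, $\lambda_m$ and $F_m\le B_m$ be positive sequences whose consecutive ratios are bounded above and below. Suppose $\sum_m2^m/V_m<\infty$. Then there are smooth $\sigma_1,\dots,\sigma_6$ and a drift $b$ on $\mathbb R^2$ that satisfy (5) and the drift bounds of Theorem 3 up to a constant factor, and an $\alpha$-Hölder weakly geometric rough path for which a solution explodes in finite time.*

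Weakly geometric rough paths are also branched rough paths [HK], so Theorem 5 applies in both settings.

## 3. The key lemma

**Lemma 6.** *Let $\eta$ be Dini and assume $\mathsf H(B(0,1),1,1)$. There are $h_0,C_1>0$, depending only on $p,d,\eta$, with the following property. If $h\le h_0$, $|x|\le\frac12$ and $\|g\|\le h$, then*
$$|\Phi_g(x)-x|\le C_1h. \tag{6}$$
*If moreover $|y-\Phi_g(x)|\le2h^p$, then*
$$|\Upsilon_e(y)-\Upsilon_{ge}(x)|\le C_1h^{p-|e|}\eta(h)\qquad(e\in\mathcal E). \tag{7}$$

*Proof.* Note that $\eta(0+)=0$. We decrease $h_0$ finitely many times.

**Step 1: one integral curve.** Let $\xi$ be an integral curve of $\Upsilon_a$ in the unit ball. Let $|t|\le h^{|a|}$ with $h\le1$, and let $e\in\mathcal E\cup\{\varnothing\}$. Let $m$ be the largest integer with $|e|+m|a|\le N$.

By (1), the function $r\mapsto\Upsilon_e(\xi_r)$ is $C^m$, with $k$-th derivative $\Upsilon_{L_a^ke}(\xi_r)$. The element $L_a^me$ has order $|e|+m|a|>N-|a|$, so (H2) controls the oscillation of the last derivative. Taylor's formula gives
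$$|\Upsilon_e(\xi_t)-\Upsilon_{\exp(ta)e}(\xi_0)|\le C|t|^m\,h^{p-|e|-m|a|}\eta(h)\le Ch^{p-|e|}\eta(h). \tag{8}$$

**Step 2: a chain of curves.** Let $|x|\le\frac34$ and $\|g\|\le h\le h_0$. Write $g=g_1\cdots g_Q$ with $g_i=\exp(t_ia_i)$, as in (G1). Starting from $x_0=x$, follow an integral curve of $\Upsilon_{a_i}$ for the signed time $t_i$, from $x_{i-1}$ to $x_i$.

These curves exist by Peano's theorem. By (H0) their total length is at most $QC_0h<\frac14$, so they stay in the unit ball.

Put $e_i=g_{i+1}\cdots g_Qe$. Then
$$\Upsilon_e(x_Q)-\Upsilon_{ge}(x)=\sum_{i=1}^Q\big[\Upsilon_{e_i}(x_i)-\Upsilon_{g_ie_i}(x_{i-1})\big].$$
The component of $e_i$ of order $k$ vanishes for $k<|e|$, and is $O(h^{k-|e|})$ otherwise. Apply (8) to each component, with $C_0h$ in place of $h$. This gives
$$|\Upsilon_e(x_Q)-\Upsilon_{ge}(x)|\le Ch^{p-|e|}\eta(h). \tag{9}$$
For $e=\varnothing$, this reads
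$$|x_Q-\Phi_g(x)|\le Ch^p\eta(h). \tag{10}$$
Together with the bound on the length, it proves (6).

**Step 3: nearby points.** We claim that, for all $e\in\mathcal E$,
$$|\Upsilon_e(x)-\Upsilon_e(x')|\le Ch^{p-|e|}\eta(h)\qquad\text{if }|x|,|x'|\le\tfrac34,\ \ |x-x'|\le3h^p. \tag{11}$$

Take any $g$ with $\|g\|\le h$. Run the chain of Step 2 from $x$ and from $x'$, with the same factors. As long as the two chains are within $4h^p\le(4h)^p$ of each other, (H1) bounds the total change of their difference by
$$\sum_i|t_i|\,(4h)^{p-|a_i|}\eta(4h)\le Ch^p\eta(h).$$
For small $h_0$ this is less than $h^p$. Hence the chains stay within $4h^p$ throughout, and
$$|(x_Q-x'_Q)-(x-x')|\le Ch^p\eta(h).$$
By (10),
$$\Big|\sum_eg(e)\big(\Upsilon_e(x)-\Upsilon_e(x')\big)\Big|\le Ch^p\eta(h).$$
Since $g$ was arbitrary, (G2) gives (11).

**Step 4: conclusion.** Let $x,g,y$ be as in the statement. For small $h_0$, (10) gives $|y-x_Q|\le3h^p$, and both points lie in $B(0,\frac34)$. Now (9) and (11) give (7). ∎

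## 4. Proof of Theorem 1

Put $D_{sut}=R_{st}-R_{su}-R_{ut}$. Chen's relation gives
$$\mathbb X_{st}\varnothing-\mathbb X_{su}\varnothing=\sum_e\mathbb X_{ut}(e)\,\mathbb X_{su}e .$$
Hence every path $Z$ satisfies the familiar identity [Gu2, ABZ]
$$D_{sut}=\sum_{e\in\mathcal E}\mathbb X_{ut}(e)\,\big[\Upsilon_e(Z_u)-\Upsilon_{\mathbb X_{su}e}(Z_s)\big]. \tag{12}$$

### Part (a)

Make the substitutions
$$Z\to\frac{Z-z}{\ell},\qquad K\to\frac K\ell,\qquad \sigma\to\frac{\sigma(z+\ell\,\cdot)}{\ell\lambda},\qquad \mathbb X(e)\to\lambda^{|e|}\mathbb X(e).$$
Then $\Upsilon_e$ becomes $\Upsilon_e(z+\ell\,\cdot)/(\ell\lambda^{|e|})$. So we may assume $z=0$ and $\ell=\lambda=1$.

Apply (7) and (12) with $h=\rho^\alpha$, using $|\mathbb X_{ut}(e)|\le\varepsilon h^{|e|}$. For any path $Z$, we obtain
$$\omega(s,t)\le\rho\le h_0^p,\quad |Z_s|\le\tfrac12,\quad |R_{su}|\le\rho\quad\Longrightarrow\quad |D_{sut}|\le C_2\varepsilon\rho\,\eta(\rho^\alpha). \tag{13}$$

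Define the nondecreasing function
$$\psi(\rho)=2C_2\,\rho\sum_{k\ge0}\eta\big((2^{-k}\rho)^\alpha\big).$$
It satisfies $\psi(\rho)=2\psi(\rho/2)+2C_2\rho\,\eta(\rho^\alpha)$. Since $\eta(r)/r$ is nonincreasing, we also have $\psi(\rho)\le C\rho\,\bar\eta(\rho^\alpha)$. Choose $c$ so that
$$2c\le h_0^p,\qquad \psi(\rho)\le\rho/2\ \text{ for }\rho\le2c,\qquad C_1(2c)^\alpha+4c\le\tfrac14. \tag{14}$$

**The estimate.** Let $Z$ be a solution, with control $\varpi$. Replace $\omega$ by $\omega+\theta(\varpi+t-s)$, where $\theta>0$ is so small that $\omega(0,T)\le2c$. We let $\theta\to0$ at the end.

Let $T'$ be the first time at which $|Z|=\frac12$, or $T$ if there is none. Put
$$q(\rho)=\rho^{-1}\sup\{|R_{st}|:\ s\le t\le T',\ \omega(s,t)\le\rho\}.$$
By the definition of a solution, $q(\rho)\to0$ as $\rho\to0$.

An interval with $\omega\le\rho$ splits into two intervals with $\omega\le\rho/2$. So, for $\rho\le2c$, (13) gives
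$$q(\rho/2)\le1\quad\Longrightarrow\quad q(\rho)\le q(\rho/2)+C_2\varepsilon\,\eta(\rho^\alpha).$$
Start from a scale $2^{-k}\rho$ at which $q\le\frac12$, and iterate upwards. The increments add up to at most $\varepsilon\psi(\rho)/\rho\le\frac12$, so the premise holds at every step. Letting $k\to\infty$ gives
$$|R_{st}|\le\varepsilon\,\psi(\omega(s,t))\qquad\text{on }[0,T'].$$

By (6) and (14), $|Z_t|\le\frac14$ on $[0,T']$. Hence $T'=T$, and the first bound in (3) follows. The second follows from the first and from (6) with $h=\varepsilon\,\omega(s,t)^\alpha$.

**Existence.** Adding a small multiple of $t-s$, we may assume $0<\omega(s,t)\le2c$ for $s<t$. On a finite partition, define $Z$ by $Z_0=0$ and $R_{uu'}=0$ for consecutive points $u,u'$.

Consider the partition points up to and including the first one at which $|Z|>\frac12$, if there is one. We prove $|R_{st}|\le\psi(\omega(s,t))$ for these points, by induction on the number of steps between $s$ and $t$.

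Put $\rho=\omega(s,t)$. Let $u$ be the last point of $[s,t)$ with $\omega(s,u)\le\rho/2$, and let $u'$ be the next point. Then $\omega(u',t)\le\rho/2$, and
$$R_{st}=R_{su}+R_{u't}+D_{sut}+D_{uu't}.$$
By the induction hypothesis and $R_{uu'}=0$, (13) applies to both $D$ terms. Therefore
$$|R_{st}|\le2\psi(\rho/2)+2C_2\rho\,\eta(\rho^\alpha)=\psi(\rho).$$

As before, it follows that the scheme stays in $B(0,\frac14)$ and satisfies $|Z_t-Z_s|\le C\omega(s,t)^\alpha$. Along dyadic partitions, a diagonal subsequence converges at all dyadic times. The limit extends continuously to $[0,T]$. By continuity of the $\Upsilon_e$, it satisfies $|R_{st}|\le C\omega\,\bar\eta(\omega^\alpha)$, so it is a solution. ∎

Solutions can be concatenated at a time $u$ if $\mathsf H$ holds on a ball around $Z_u$. Indeed, after rescaling, (13) gives $D_{sut}=o((\omega+\varpi)(s,t))$ for $s\le u\le t$.

### Part (b)

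Here constants may also depend on $T_0$. Let $h$ be small and $x,y\in B(z,1)$. Assume one of the following:

1. $|x-y|\le h^p$;
2. an integral curve of $\Upsilon_a$ in $B(z,1)$ leads from $x$ to $y$ in a signed time $t_0$, with $|t_0|\le h^{|a|}$.

Take any $g$ with $\|g\|\le h$, factorised as in (G1). Put $u=Ah^p$ and $T=(Q+1)u$, where $A$ is a large constant. We build a solution on $Q+1$ intervals of length $u$.

On $[0,u]$, the path $Z$ goes from $x$ to $y$. In case 1, $\mathbb X$ is trivial and $K$ is linear. In case 2, $K$ is constant, $\mathbb X_{st}=\exp(\frac{t-s}ut_0a)$, and $Z$ follows the given curve.

On the $i$-th subsequent interval, $K$ is constant, $\mathbb X_{st}=\exp(\frac{t-s}ut_ia_i)$, and $Z$ follows an integral curve of $\Upsilon_{a_i}$. Thus $\mathbb X_{uT}=g$. For small $h$, the path stays in $B(z,2)$ and $T\le T_0$.

On each interval, since $|a_i|\le p$,
$$\|\mathbb X_{st}\|\le Ch\Big(\frac{t-s}u\Big)^{\alpha}=CA^{-\alpha}(t-s)^\alpha.$$
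So for large $A$ we have $\|\mathbb X_{st}\|\le(t-s)^\alpha$ on $[0,T]$, and $K$ is 1-Lipschitz.

The path satisfies $\dot Z=\sum_e\Upsilon_e(Z)\dot\xi^e+\dot K$, where the $\xi^e$ are piecewise linear and $\mathbb X_{st}(e)=\xi^e_t-\xi^e_s+O((t-s)^2)$. Hence $R_{st}=o(t-s)$, and $Z$ is a solution.

The hypothesis now gives $|D_{0uT}|\le3T\eta(T^\alpha)\le Ch^p\eta(h)$. Since $g$ was arbitrary, (12) and (G2) yield
$$|\Upsilon_e(y)-\Upsilon_{\mathbb X_{0u}e}(x)|\le C_3h^{p-|e|}\eta(h)\qquad(h\le h_1),$$
for some $h_1\le1\le C_3$.

In case 1 we have $\mathbb X_{0u}e=e$ for all $e$. In case 2 the same holds whenever $|e|+|a|>N$. This proves $\mathsf H(B(z,1),\ell,\lambda)$ with $\ell=h_1^p$ and $\lambda=C_3/\ell$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Fix $z$, and put $\ell=M(z)\ge\delta$ and $\lambda=2L$. Since $\Omega_j(r)/r$ is nonincreasing,
$$\delta\,\Omega_j(r/\delta)\le\ell\,\Omega_j(r/\ell).$$
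So (4) holds. It also follows that $M\le2\ell$ on $B(z,\ell)$, which gives (H0).

Theorem 1(a) therefore applies on every interval $[s,t]$ with $\omega(s,t)\le c$, with $z=Z_s$ and $\varepsilon=1$. This gives the two local estimates. On such an interval, $M(Z)$ at most doubles and $Z$ moves by at most $M(Z_s)/2$.

By superadditivity, $[0,t]$ splits into at most $1+\omega(0,t)/c$ such intervals. This gives the exponential bound, and existence follows by concatenation. ∎

**Proof of Theorem 3.** Fix $m\in\mathcal M$ with $m_0\le m<m_1$, and drop the index. Condition $\mathsf H(U,\ell,\lambda)$ implies $\mathsf H(U,\ell/4,4\lambda)$. So we may assume $\ell\le2^m/4$, at the cost of a constant factor in $V$.

Choose an interval $[s_0,t_0]$ on which $|Z|$ goes from $\frac54 2^m$ to $\frac74 2^m$ while staying between these values. These intervals are disjoint for different $m$. It therefore suffices to prove
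$$2^m\le CV\,w(s_0,t_0).$$

Put $\bar v=\max(v,B)$, $\omega=\bar vw/\ell$ and $\varepsilon=(v/\bar v)^\alpha$. On $[s_0,t_0]$ we have
$$\lambda\|\mathbb X_{st}\|\le\varepsilon\,\omega(s,t)^\alpha,\qquad |K_t-K_s|\le\ell\,\omega(s,t),\qquad B(Z_s,\ell)\subset S_m.$$
Since $Z$ moves by more than $\ell/2$, Theorem 1(a) forces $\omega(s_0,t_0)>c$. So $[s_0,t_0]$ splits into at most $2\omega(s_0,t_0)/c$ intervals $[s,t]$ with $\omega(s,t)\le c$.

On one of these intervals, put $Y_r=Z_s+K_r-K_s$. Then $|Y_r-Z_s|\le\ell$, so $Y_r\ne0$. By (3), $|Y_r-Z_r|\le C\varepsilon\ell$. Using $\big|Y/|Y|-Z/|Z|\big|\le2|Y-Z|/|Z|$, we get, for almost every $r$,
$$\frac d{dr}|Y_r|=\Big\langle\frac{Y_r}{|Y_r|},b(r,Z_r)\Big\rangle\le F+C\varepsilon\ell\,2^{-m}B.$$
Since $B(t-s)\le\ell\le2^m$, this gives $|Z_t|-|Z_s|\le F(t-s)+C\varepsilon\ell$.

Summing over the intervals yields
$$2^{m-1}\le(F+C\varepsilon\bar v)\,w(s_0,t_0).$$
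Finally, $\varepsilon\bar v=v^\alpha\bar v^{1-\alpha}\le v+v^\alpha B^{1-\alpha}$. ∎

## 6. Proof of Theorem 4

We use lacunary series, in the tradition of the counterexamples of Young [Yo] and Davie [Da]. Put $h_m=2^{-m\alpha}$ and
$$X_t=\sum_{m\ge1}h_m\sin(2\pi2^mt),\qquad \Psi_\nu(t)=\sum_{m=1}^\nu h_m^{p-1}\eta(h_m)\cos(2\pi2^mt).$$
The path $X$ and its partial sums $X^\nu$ are uniformly $\alpha$-Hölder. The functions $\Psi_\nu$ are uniformly bounded, and uniformly in $\nu$,
$$|\Psi_\nu(t)-\Psi_\nu(s)|\le Ch^{p-1}\eta(h)\qquad\text{if }|t-s|\le h^p\le1. \tag{15}$$

To prove (15), note that the $m$-th term contributes at most $Ch_m^{p-1}\eta(h_m)\min(1,(h/h_m)^p)$. The terms with $h_m\le h$ are summed using $\eta(h_m)\le\eta(h)$ and $p>1$. For $h_m>h$ we have $\eta(h_m)\le\eta(h)(h_m/h)^{N+1-p}$, so the term is at most $Ch^{p-1}\eta(h)(h/h_m)^{p-N}$. These terms are summable because $p>N$.

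Let $I_\nu(t)=\int_0^t\Psi_\nu\,dX$. Since $\Psi_\nu$ is smooth,
$$I_\nu(t)-I_\nu(s)=\Psi_\nu(s)(X_t-X_s)+o(t-s).$$
By orthogonality, and because $\eta$ is not Dini,
$$I_\nu(1)=\int_0^1\Psi_\nu\,dX^\nu=\pi\sum_{m\le\nu}\eta(h_m)\longrightarrow\infty .$$

We also use Assouad's theorem [As]. For each $\theta\in(0,1)$ there are $k$ and a curve $Y:[0,1]\to\mathbb R^k$ with $Y_0=0$ and $|Y_t-Y_s|\asymp|t-s|^\theta$.

### Case A: geometric setting, $j=1<N$

On $\mathbb R^2$, with coordinates $(y,z)$, take $\sigma=\Psi_\nu(y)\partial_z$ and $K_t=(t,0)$. The driver is the canonical lift of the scalar path $X$.

By (15), $\sigma$ has modulus $C\Omega_1$. All higher elementary differentials vanish. The path $Z_t=(t,I_\nu(t))$ is a solution.

### Case B: either setting, $j=N$

Take Assouad's curve with $\theta=\alpha$. At the point $Y_t$, prescribe the value $\Psi_\nu(t)$ and zero derivatives of orders $1,\dots,N-1$. With $r=|Y_t-Y_s|$, (15) gives
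$$|\Psi_\nu(t)-\Psi_\nu(s)|\le Cr^{N-1}\Omega_N(r).$$
This is the compatibility condition in Whitney's extension theorem with a modulus of continuity [St, Ch. VI]. That theorem gives $f\in C^{N-1}(\mathbb R^k)$ with these jets. Its derivatives up to order $N-1$ are bounded, and $\nabla^{N-1}f$ has modulus $C\Omega_N$, uniformly in $\nu$.

On $\mathbb R^k\times\mathbb R$, take $\sigma_i=\partial_{y_i}$ for $i\le k$, and $\sigma_{k+1}=f(y)\partial_z$. For $|e|\ge2$, the field $\Upsilon_e$ is either zero or a derivative of $f$ of order $|e|-1$ times $\partial_z$. So the required bounds hold, and these fields vanish whenever $y$ lies on the curve $Y$.

Since $p\notin\mathbb N$, the path $(Y,X)$ has an $\alpha$-Hölder weakly geometric lift [LV], and hence a branched lift [HK]. For either lift, $Z=(Y,I_\nu)$ is a solution with $K=0$.

### Case C: branched setting, $j=1<N$

We first construct a function that is annihilated by all elementary differentials of order less than $N$, but not by those of order $N$.

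Choose polynomial maps $u,v:\mathbb R\to\mathbb R^{N-1}$ with
$$\langle u(r),v(r')\rangle=\frac{(r-r')^{N-2}}{(N-2)!}.$$
Then $\langle u^{(i)}(r),v^{(i')}(r)\rangle=0$ for $i+i'<N-2$, and $\langle u^{(N-2)}(r),v(r)\rangle=1$.

Use coordinates $q=(r,x,\xi)\in\mathbb R\times\mathbb R^{N-1}\times\mathbb R^{N-1}$ and $y\in\mathbb R$. Put
$$A_i=u^{(i)}(r)\cdot\partial_x+\langle u^{(i)}(r),\xi\rangle\,\partial_y,\qquad A'_i=v^{(i)}(r)\cdot\partial_\xi+\langle x,v^{(i)}(r)\rangle\,\partial_y .$$
The fields $\partial_r,A_i,A'_i$ all annihilate $y-\langle x,\xi\rangle$. Write $U\triangleright W=\nabla W\,U$. The only products among these fields that can be nonzero are
$$\partial_r\triangleright A_i=A_{i+1},\qquad \partial_r\triangleright A_i'=A'_{i+1},\qquad A_i\triangleright A'_{i'}=A'_{i'}\triangleright A_i=\langle u^{(i)},v^{(i')}\rangle\,\partial_y. \tag{16}$$

Let $\chi(q)$ be a smooth compactly supported function equal to $1$ near $0$. A *block* consists of the three driving fields $\partial_r$, $\chi A_0$ and $\chi A_0'$.

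Every tree of order $l\ge2$ is a linear combination of products $\tau\triangleright\tau'$ carrying the same labels [CL]. By induction, (1) and (16) give the following.

- Apart from $\partial_r$, each elementary differential of order $l\le N-1$ is a combination of the $A_i$ and $A'_i$ with $i\le l-1$. The coefficients are smooth functions of $q$, supported in $\operatorname{supp}\chi$. The last product in (16) does not contribute, because $i+i'\le l-2<N-2$.
- At order $N$, the field $\partial_y$ may also occur, with a coefficient of the same kind.
- There is a linear combination $\tau$ of trees of order $N$ with $\Upsilon_\tau=A_{N-2}\triangleright A'_0=\partial_y$ near $q=0$.

Choose $P(x,\xi)$ smooth, compactly supported, and equal to $\langle x,\xi\rangle$ near the projection of $\operatorname{supp}\chi$. Then $\zeta=y-P(x,\xi)$ is globally Lipschitz. It is annihilated by every elementary differential of order at most $N-1$.

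Now take Assouad's curve $Y$ in $\mathbb R^k$ with $\theta=N\alpha<1$. By (15),
$$|\Psi_\nu(t)-\Psi_\nu(s)|\le C\Omega_1(|Y_t-Y_s|).$$
Since $\Omega_1$ is subadditive, the formula $y\mapsto\inf_t\{\Psi_\nu(t)+C\Omega_1(|y-Y_t|)\}$ extends $Y_t\mapsto\Psi_\nu(t)$ to $\mathbb R^k$ with the same modulus. Mollifying at a small enough scale gives a smooth $f$ with modulus $C\Omega_1$, with $|f(0)|\le C$, and with
$$\int_0^1f(Y)\,dX^\nu\ge I_\nu(1)-1.$$

Take $k$ blocks in separate variables, one more coordinate $z$, and one more driving field
$$\sigma_*=f(\zeta_1,\dots,\zeta_k)\,\partial_z .$$
No field depends on $z$, and every elementary differential of order less than $N$ annihilates each $\zeta_i$. By induction, all elementary differentials of orders $2,\dots,N$ that involve $\sigma_*$, or two different blocks, vanish. The remaining ones of these orders are Lipschitz and independent of $\nu$. Those of order $1$ have modulus $C\Omega_1$.

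Let $\tau_i$ be the element $\tau$ of the $i$-th block. It has order $N$, so it is central in the Lie algebra. Hence
$$\mathbb X_{st}=\exp\Big((X^\nu_t-X^\nu_s)\,\bullet_*+\sum_i(Y^i_t-Y^i_s)\,\tau_i\Big)$$
is a branched rough path with $\|\mathbb X_{st}\|\le C(t-s)^\alpha$.

Consider the path with all $q_i=0$, with $y=Y_t$, and with $z=\int_0^tf(Y)\,dX^\nu$. Its remainder is $\int_s^t(f(Y_r)-f(Y_s))\,dX^\nu_r=o(t-s)$ in the $z$ coordinate, and zero in the others. So it is a solution with $K=0$, and $|Z_1|\to\infty$ as $\nu\to\infty$. ∎

## 7. Proof of Theorem 5

In this section, constants may also depend on the ratio bounds of the sequences.

**A loop that moves a point.** Let $U_1=1$ and $U_2(x)=\sin2\pi x$. Let $G$ be the free step-$N$ nilpotent group on two letters. On $G\times\mathbb R$, let $W_i$ be the sum of the $i$-th left-invariant field and $U_i\partial_x$.

For $k=N$ and $k=N+1$, we have
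$$\operatorname{ad}_{W_1}^kW_2=(2\pi)^k\sin(2\pi x+k\pi/2)\,\partial_x .$$
These two fields have no common zero, and the shorter brackets project onto the tangent space of $G$. So $W_1,W_2$ are bracket generating.

By Chow's theorem [Mo, Ch. 2], there is a Lipschitz loop $\Gamma:[0,1]\to\mathbb R^2$ with trivial step-$N$ signature, along which $dx=\sum_iU_i(x)\,d\Gamma^i$ carries $0$ to $1$. Choose $A\ge4$ so that this trajectory stays in $[-A/4,A/4]$. By periodicity, the loop carries every integer to the next one.

**The stages.** Use polar coordinates $(r,\varphi)$. Put
$$n_m=\lceil A2^m/\ell_m\rceil,\qquad \ell_m'=2^m/n_m\in[\ell_m/(2A),\,\ell_m/A].$$
Let $\chi_m=\chi(2^{-m}r)$, where $\chi$ is a smooth cutoff equal to $1$ on $[\frac34,\frac94]$ and supported in $(\frac12,4)$.

Stage $m$ carries the solution from $r=2^m$ to $r=2^{m+1}$ inside $\{\chi_m=1\}$. Group the six driver coordinates into three pairs. Stage $m$ moves only the pair numbered $m\bmod3$, and its vector fields are added to that pair. Fields added to the same pair have disjoint supports, so the stages do not interfere. The drift of a stage acts only during that stage.

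We choose the mechanism according to the largest term of $V_m$, taking the first in case of a tie. We drop the index $m$, except in $\chi_m$ and $2^m$.

1. *$F$ is largest.* Take $b=F\chi_m\partial_r$ and keep the driver at rest. The stage lasts $2^m/F$.

2. *$v$ is largest.* Take $b=0$ and the two fields $\ell'\lambda\chi_mU_i(r/\ell')\partial_r$. Run the loop $\lambda^{-1}\Gamma$ exactly $n$ times, each in time $\lambda^{-p}$. Each loop increases $r$ by $\ell'$ and stays within $A\ell'/4\le2^m/4$ of its starting point. The stage lasts $n\lambda^{-p}\le C2^m/v$.

3. *$v^\alpha B^{1-\alpha}$ is largest.* Then $B>v$. Let $\varphi_0$ be the angle at the start of the stage, and take
$$b=2^{-m}B\chi_m\partial_\varphi,\qquad \sigma=\ell'\lambda\chi_m\cos\big(n(\varphi-\varphi_0)\big)\,\partial_r .$$
Put $\nu=B/\ell'\ge\lambda^p$, and
$$k=\lceil n\nu^\alpha/\lambda\rceil\le2n\nu^\alpha/\lambda,\qquad a=\frac n{\pi\lambda k}\le\nu^{-\alpha}.$$
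Drive with $a\sin\nu t$ for $k$ periods, measuring time from the start of the stage. Then $n(\varphi-\varphi_0)=\nu t$ and $\dot r=\ell'\lambda a\nu\cos^2\nu t$. So $r$ increases by $\pi\ell'\lambda ak=2^m$. The stage lasts $2\pi k/\nu\le C2^m/(v^\alpha B^{1-\alpha})$.

In each case the stage lasts at most $C2^m/V_m$. So the solution reaches infinity at a finite time $T_*$.

Each shell meets the supports of boundedly many stages, and these have comparable parameters. Thus $\sigma$ is smooth, and (5) and the drift bounds hold up to a constant factor.

**The driver is a rough path.** It is a concatenation of rests and of loops with trivial step-$N$ signature. A loop of duration $\vartheta$ has speed at most $C\vartheta^{\alpha-1}$.

The signature over $[s,t]$ is therefore the product of the signatures of at most two partial loops. Each of these has length at most
$$C\vartheta^{\alpha-1}\min(\vartheta,t-s)\le C(t-s)^\alpha .$$
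So $\|\mathbb X_{st}\|\le C(t-s)^\alpha$, and $\mathbb X$ extends by continuity to $[0,T_*]$.

On compact subintervals of $[0,T_*)$ the driver is Lipschitz. There, the classical solution constructed above is a solution of (2). ∎
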